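# Harmonic metrics and the cohomology of intersections of real Schubert cells

Claude

*Autonomous unpublished manuscript*

## §1. Introduction and results

This paper uses harmonic metrics on Higgs bundles to find the cohomology of the intersection of two open opposite Schubert cells in the real flag manifold. Following B. Shapiro, M. Shapiro and Vainshtein [SSV], we realize the intersection as the set $U^{n+1}$ of real unipotent upper triangular $(n+1)\times(n+1)$ matrices whose upper right corner minors $D_1,\dots,D_n$ are all nonzero.

**Proposition** (Main Theorem of [SSV]). *For $n\ge5$ the space $U^{n+1}$ has $3\cdot2^n$ connected components.*

For $n=1,2,3,4$ the numbers are $2,6,20,52$. The count was later extended to other groups and other pairs of cells [SSVZ, Z, GSV, Se]. Much less is known beyond $H^0$. Alves and Saldanha [AS] constructed a cell complex homotopy equivalent to $U^{n+1}$. They proved that all components are contractible for $n\le4$, and that some component has even Euler characteristic for $n\ge5$. Alves and Leal [AL] continued these computations for smaller intersections with $n=5$.

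Define $\sigma_k$ by
$$\sum_{k\ge0}\sigma_kt^k=\prod_{j\ge1}(1+t^{2j}).$$
Thus $\sigma_k=0$ for odd $k$, and $\sigma_{2k}$ counts the partitions of $k$ into distinct parts. All cohomology below is integral.

**Main Theorem.** (i) *For every $n$, each component of $U^{n+1}$ is simply connected, and $H^*(U^{n+1})$ is the direct sum of the shifted cohomology groups of the explicit smooth complex projective varieties of Theorem 2.1.*

(ii) *For $n\ge2k+5$ the group $H^k(U^{n+1})$ is free abelian of rank $3\cdot2^n\sigma_k$.*

(iii) *For every even $k$ this range is sharp: the rank is different for $n=2k+4$.*

The Proposition, with its exact range, is the case $k=0$ of (ii).

The strategy is the one Hitchin [H] used for real representations of surface groups, combined with the irregular theory of Sabbah [Sa] and Biquard–Boalch [BB]. A complex counterpart of our picture is proposed, and partly proved, in [BBMY]. Harmonic maps of the plane have been used to parametrize individual components of real polygon spaces in small rank [DW, TW]. Varieties of the kind that appear below were studied in [GKM, CVX].

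Detailed statements and tables are given in §2. In §3 we find the cohomology of a moduli space of Higgs bundles. After the analytic preparations of §4, we identify this space with $U^{n+1}$, up to Euclidean factors, in §5. The stable groups are computed in §6, and §7 lists what remains open.

## §2. Hessenberg varieties. Main tables

### 2.1. The varieties

Put $N=n+1$, $m=\lfloor N/2\rfloor$, $\bar j=N+1-j$ and $\mathbf i=\sqrt{-1}$. Let $\Lambda$ be the diagonal matrix with entries $\lambda_j=2j-N-1$, and give $\mathbb C^N$ the standard symmetric bilinear form.

Every $u\in U^N$ factors uniquely as $u=l\tau l'$, with $l,l'$ lower unipotent and $\tau$ antidiagonal. Let $\Gamma$ be the set of the $2^n$ antidiagonal matrices with entries $\pm1$ and determinant $1$. For $\gamma\in\Gamma$ put
$$U_\gamma=\{u:\operatorname{sign}\tau=\gamma\}.$$
This is the decomposition of $U^N$ by the signs of the $D_i$.

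Each pair $\{j,\bar j\}$ contributes to $\gamma$ either the eigenvalues $\pm1$ or the eigenvalues $\pm\mathbf i$. Let $p$ and $q$ be the numbers of pairs of these two kinds, so $p+q=m$. The multiplicity of the eigenvalue $-1$ is even. We call it $2a$; then $2a\in\{p,p+1\}$.

A *$\gamma$-filtration* is an increasing exhaustive filtration $(F_k)_{k\in\mathbb Z}$ of $\mathbb C^N$ by $\gamma$-stable subspaces such that $F_k^\perp=F_{-k-1}$ and $\gamma$ acts on $F_k/F_{k-1}$ as $\mathbf i^k$. Its *type* is the sequence $\nu_k=\dim F_k/F_{k-1}=\nu_{-k}$. We also view a type as a list of *degrees* $k_1,\dots,k_N$, in which $k$ occurs $\nu_k$ times.

Define the projective variety
$$Z_{\gamma,\nu}=\{\gamma\text{-filtrations of type }\nu\text{ with }\Lambda F_k\subset F_{k+2}\text{ for all }k\},$$
and call $\nu$ *admissible* if it is nonempty. Let $A_s$ be the number of pairs $i<j$ with $k_i+k_j=s$, and put
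$$c(\nu)=\sum_{l\ge1}(A_{4l+1}+A_{4l+2})-\sum_{k\ge4}\nu_k\big(\lfloor k/2\rfloor-1\big).\tag{2.1}$$

**Theorem 2.1.** *Let $n\ge1$ and $\gamma\in\Gamma$. There are finitely many admissible types, and each $Z_{\gamma,\nu}$ is smooth. There are a smooth complex algebraic space $\mathcal M_\gamma$ and a homeomorphism*
$$U_\gamma\times\mathbb C^N\cong\mathcal M_\gamma\times\mathbb R^m.$$
*The space $\mathcal M_\gamma$ has one stratum for each admissible $\nu$. This stratum has codimension $c(\nu)$ and is homotopy equivalent to $Z_{\gamma,\nu}$. For all $k$,*
$$H^k(U_\gamma)\cong\bigoplus_\nu H^{k-2c(\nu)}(Z_{\gamma,\nu}).\tag{2.2}$$

### 2.2. Consequences

**Theorem 2.2.** *Let $n\ge2k+5$. Then $H^k(U_\gamma)$ is free. Its rank is $(2+2^{n-m})\sigma_k$ for the $2^m$ matrices with $\gamma^2=(-1)^n$, and $2\sigma_k$ for all other $\gamma$.*

Summing over $\gamma$ gives part (ii) of the Main Theorem.

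**Theorem 2.3.** *All components of $U^{n+1}$ are simply connected. For $n=5$, exactly $88$ components are contractible and the other $8$ are homotopy equivalent to $S^2$. For $n\ge6$, exactly $2^n$ components are contractible.*

Table 1 lists the terms of (2.2) in the first cases not covered by [AS]. Each entry gives the positive degrees, followed by $(Z_{\gamma,\nu},c(\nu))$. Here $C$ is an elliptic curve, and coefficients denote disjoint copies.

| $n$ | $p$ | number of $\gamma$ | terms |
|---|---|---|---|
| 5 | 0 | 8 | 111 (pt, 0); 311 ($\mathbb P^1$, 0); 531 (4 pt, 0) |
| 5 | 2 | 24 | 21 (2 pt, 0) |
| 6 | 0 | 8 | 111 (pt, 0); 311 ($\mathbb P^1$, 0); 531 (4 pt, 1) |
| 6 | 1 | 24 | 211 (2 pt, 0); 321 (4 pt, 1) |
| 6 | 2 | 24 | 21 (2 pt, 0); 421 (4 pt, 1) |
| 6 | 3 | 8 | 22 ($2\mathbb P^1$, 0); 422 (8 pt, 1); 642 (8 pt, 0) |
| 7 | 0 | 16 | 1111 (pt, 0); 3111 ($\mathbb P^1\times\mathbb P^1$, 0); 3311 ($2\mathbb P^1$, 1); 5311 ($C$, 1); 5331 (8 pt, 1); 7531 (8 pt, 0) |
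| 7 | 2 | 96 | 211 (2 pt, 0); 321 (4 pt, 1) |
| 7 | 4 | 16 | 22 ($2\mathbb P^1$, 0); 422 ($2C$, 1); 642 (8 pt, 1) |

*Table 1. The admissible types*

| $n$ | Poincaré polynomial of $U^{n+1}$ |
|---|---|
| 5 | $96+8t^2$ |
| 6 | $192+312t^2$ |
| 7 | $384+784t^2+96t^3+96t^4$ |

*Table 2. The Betti numbers*

## §3. Framed Higgs bundles and their strata

### 3.1. The moduli space

A *framed Higgs bundle* consists of the following data:

- a holomorphic bundle $E$ of rank $N$ on $\mathbb C$, with a nondegenerate holomorphic symmetric form;
- a self-adjoint holomorphic endomorphism $\phi$ with eigenvalues $y_j=\lambda_jz^{1/2}+o(|z|^{1/2})$ as $z\to\infty$;
- a frame $v=(v_1,\dots,v_N)$ of corresponding eigenvectors with $(v_j,v_j)=1$, on the universal cover of a punctured neighbourhood of $\infty$.

The $y_j$ are convergent Laurent series in $z^{-1/2}$, and $y_j(e^{2\pi\mathbf i}z)=y_{\bar j}(z)$. Hence $v(e^{2\pi\mathbf i}z)=v(z)\gamma^{-1}$ for a signed antidiagonal matrix $\gamma$. Since $\det E$ has a global unit section, $\gamma\in\Gamma$. Let $\mathcal M_\gamma$ be the set of isomorphism classes with given $\gamma$, and put $\mathcal M=\bigsqcup\mathcal M_\gamma$.

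Write $z=w^4$, and let $\mathcal P$ be the projective $z$-line with an orbifold point of order $4$ at infinity. A bundle on $\mathcal P$ is a $\mu_4$-equivariant bundle on the projective $w$-line with trivial action on the fibre at $0$. Orders of poles at $\infty$ are measured in $w$.

The frame $v$ extends $E$ to $\mathcal P$. Thus a framed Higgs bundle is the same as an orthogonal bundle $E$ on $\mathcal P$, a section $\phi$ of $S^2E(2\infty)$, and an isometry $\iota:E_\infty\to\mathbb C^N$ taking $w^{-2}\phi$ to $\Lambda$. Such triples form an algebraic stack, locally of finite type.

Let $V=\bigoplus V_k$ be a graded quadratic space with $\dim V_k=\nu_k$ and $V_k$ dual to $V_{-k}$. Let $E_\nu$ be the constant bundle $V$ on $\mathbb C$, extended so that the $w^{-k}V_k$ generate it at $\infty$.

Every orthogonal bundle on $\mathcal P$ is isomorphic to exactly one $E_\nu$. Indeed, its Harder–Narasimhan filtration on the $w$-line splits, and by averaging it splits equivariantly. The form then differs from its graded part by an operator $1+\xi$, with $\xi$ nilpotent and self-adjoint. The automorphism $(1+\xi)^{1/2}$ removes this difference.

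**Lemma 3.1.** *$\mathcal M_\gamma$ is a smooth separated algebraic space of pure dimension $N+\frac12\big(\binom N2-m\big)$.*

*Proof.* Suppose that $\psi:E\to E'$ intertwines the Higgs fields and vanishes at $\infty$. Then $\psi v_j=\psi_jv_j'$, and the $\psi_j^2$ are the eigenvalues of $\psi^T\psi$. The characteristic polynomial of $\psi^T\psi$ is constant, so $\psi=0$.

Consequently an intertwiner that respects $\iota$ is unique if it exists, and it is an isometry. Its existence is the solvability of a linear system with injective linear part, which is a closed condition in families. So the stack is a separated algebraic space.

Deformations are governed by the complex
$$[\phi,\cdot]:\wedge^2E(-\infty)\to S^2E(\infty).$$
By Serre duality, its $\mathbb H^2$ is dual to the space of sections of $S^2E(-6\infty)$ commuting with $\phi$. So $\mathbb H^0=\mathbb H^2=0$ by the first paragraph, and $\mathcal M_\gamma$ is smooth.

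Since $\chi(\mathcal O(k\infty))=\lfloor k/4\rfloor+1$, the dimension is
$$N+\sum_i\lfloor k_i/2\rfloor+\#\{i<j:k_i+k_j\equiv0,3\bmod4\}.$$
If $N_\pm$ are the multiplicities of $\pm1$ in $\gamma$, this equals
$$N-q+\tbinom{N_+}2+\tbinom{N_-}2+q^2+q(N_++N_-).$$
For even $N$ we have $N_\pm=p$ and get $N+m^2-m$. For odd $N$ we have $\{N_+,N_-\}=\{p,p+1\}$ and get $N+m^2$. ∎

### 3.2. The strata

Put $A_s'=A_s+\nu_{s/2}$, where $\nu_{s/2}=0$ for odd $s$. A $\Lambda$-stable subspace is a coordinate subspace, so *an isotropic $\Lambda$-stable subspace is zero*.

**Lemma 3.2.** *Let $\nu$ be admissible.*

(i) *If $k\ge0$ and $\nu_{k+2}>0$, then $\nu_k>0$. In particular there are finitely many admissible types.*

(ii) *$Z_{\gamma,\nu}$ is smooth of dimension $\sum_{l\ge1}(A_{4l}-A'_{4l+2})$.*

(iii) *$A_5+A_9+\cdots\ge A_7+A_{11}+\cdots$.*

*Proof.* Fix $F\in Z_{\gamma,\nu}$. If $\nu_k=0$, then $F_{-k-2}\cap\ker(\gamma^2-(-1)^k)$ is isotropic and $\Lambda$-stable. This proves (i).

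Let $\mathfrak k_s$ and $\mathfrak p_s$ be the spaces of skew and symmetric operators $\xi$ with $\xi F_k\subset F_{k+s}$ and $\gamma\xi\gamma^{-1}=\mathbf i^s\xi$. Splitting $F$, we find
$$\dim\mathfrak k_{-s}=A_s+A_{s+4}+\cdots,\qquad \dim\mathfrak p_{-s}=A'_s+A'_{s+4}+\cdots.$$
For $s>0$ the map $\operatorname{ad}\Lambda:\mathfrak p_{-s}\to\mathfrak k_{2-s}$ is injective, because a nilpotent operator commuting with $\Lambda$ is zero. The case $s=7$ gives (iii).

For (ii) we argue as in [GKM]. The $\gamma$-filtrations of type $\nu$ form a homogeneous space of the centralizer of $\gamma$ in $O_N(\mathbb C)$. On it, $Z_{\gamma,\nu}$ is the zero set of the section $\Lambda\bmod\mathfrak p_2$ of the vector bundle with fibres $\mathfrak p_{-6}^*$. Up to sign, the differential of this section is dual to the injection above with $s=6$. So it is surjective. ∎

**Lemma 3.3.** *The locus in $\mathcal M_\gamma$ where $E\cong E_\nu$ is nonempty exactly when $\nu$ is admissible. It is then smooth of codimension $c(\nu)$, and it has a morphism to $Z_{\gamma,\nu}$ that is a homotopy equivalence.*

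*Proof.* Give $z$ degree $4$. An endomorphism of $E_\nu$ with a pole of order at most $s$ is an element of $\operatorname{End}V[z]$ of degree at most $s$. Its leading coefficient at $\infty$ is its homogeneous part of degree $s$, evaluated at $z=1$.

Let $Y$ be the variety of pairs $(\phi,\iota)$ on $E_\nu$ with the given $\gamma$. Then $\gamma$ acts on $\iota V_k$ as $\mathbf i^k$. For a fixed such $\iota$, a field $\phi$ exists exactly when the filtration $(\iota V_{\le k})$ lies in $Z_{\gamma,\nu}$. The part of $\phi$ of degree $2$ is then determined, and the remainder is an arbitrary element of $H^0(S^2E_\nu(\infty))$.

The group $G$ of orthogonal automorphisms of $E_\nu$ is $P\ltimes G^+$. Here $P$ consists of the homogeneous automorphisms, and it is the stabilizer of the $\gamma$-filtration. The group $G^+$ is unipotent with Lie algebra $H^0(\wedge^2E_\nu(-\infty))$. By Lemma 3.1, $G$ acts freely on $Y$, and the locus in question is $Y/G$.

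In the sequence $Y/P\to Y/G\to Z_{\gamma,\nu}$, the first map is a bundle of affine spaces and the composite is a vector bundle. This gives smoothness and the homotopy equivalence. It also shows that the codimension is
$$h^1(\wedge^2E_\nu(-\infty))-h^1(S^2E_\nu(\infty))-\dim Z_{\gamma,\nu}.$$
Counting Čech monomials $z^{-l}\xi$, the two numbers $h^1$ are $\sum_{l\ge1}\sum_{s\ge4l}A_s$ and $\sum_{l\ge1}\sum_{s\ge4l+2}A_s'$. Together with Lemma 3.2(ii) this gives (2.1). ∎

By semicontinuity of the splitting type, the boundary of a stratum lies in strata with larger $\sum k_i^2$. Hence the following standard argument (cf. [K]) applies to $\mathcal M_\gamma$ and to each of its components.

**Lemma 3.4.** *Let $M$ be a smooth separated complex algebraic space of finite type. Suppose it is filtered by closed subspaces with smooth differences $M_i$ of codimension $c_i$. If each $M_i$ has a morphism to a projective variety $Z_i$ that is a homotopy equivalence, then $H^k(M)\cong\bigoplus_i H^{k-2c_i}(Z_i)$.*

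*Proof.* The closure $G_i\subset M\times Z_i$ of the graph is proper over $M$. The map $\xi\mapsto\mathrm{pr}_{M*}(\mathrm{pr}_{Z_i}^*\xi\cap[G_i])$ takes $H^*(Z_i)$ to the Borel–Moore homology of $\overline{M_i}$. Followed by restriction to $M_i$, it is the Poincaré duality isomorphism. So all the localization sequences split. Poincaré duality on $M$ finishes the proof. ∎

Of Theorem 2.1, only the homeomorphism remains to be proved.

## §4. Some results about harmonic metrics

### 4.1. Known facts

A *metric* is a smooth map $h$ from $\mathbb C$ to positive definite Hermitian matrices. It is *harmonic* if $\Theta(h)=\operatorname{div}(h^{-1}\operatorname{grad}h)$ vanishes. A real harmonic metric defines a holomorphic structure $\bar\partial+\frac12h^{-1}\bar\partial h$, a holomorphic symmetric form $x^Thx'$, and a self-adjoint holomorphic endomorphism $\phi=h^{-1}\partial_zh$.

Conversely, start with such holomorphic data. A Hermitian metric with Chern connection $\nabla$ is *harmonic* if $D=\nabla-\frac12(\phi\,dz+\phi^*d\bar z)$ is flat. It is *compatible* if each fibre has a basis orthonormal for both the metric and the form. Such bases define a $D$-flat real structure, and the Gram matrix of a real flat frame is a real harmonic metric. These two constructions are mutually inverse.

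Two identities follow by differentiation. For any metrics $h,h_0$,
$$\Delta\operatorname{tr}(h_0^{-1}h)=\operatorname{tr}\big(h_0^{-1}h(\Theta(h)-\Theta(h_0))\big)+\big|h^{1/2}(h^{-1}dh-h_0^{-1}dh_0)h_0^{-1/2}\big|^2.\tag{4.1}$$
If $W$ is a constant subspace, $\omega$ the wedge product of a basis of $W$, and $\varpi$ the $h$-orthogonal projection onto $W$, then
$$\Delta\log|\omega|_h^2=\operatorname{tr}(\varpi\,\Theta(h))+|d\varpi|_h^2.\tag{4.2}$$

We use the following special cases of published theorems.

**Theorem 4.1.** (a) (Li–Mochizuki [LM, Theorem 1.9].) *Every framed Higgs bundle has exactly one compatible harmonic metric.*

(b) (Simpson's estimate [Si, §2].) *If the eigenvalues of $\phi$ are bounded by $B$ on a unit disc, then for any harmonic metric the norm of $\phi$ at the centre is bounded in terms of $N$ and $B$.*

(c) ([Si, Theorem 6(2)]; cf. [Sa, §1].) *Let $h_0$ be a metric for which $\Theta(h_0)$ and the Chern curvature decay exponentially. Suppose that the integral of (4.2) over $\mathbb C$ is zero for the whole space, and lies in $(0,+\infty]$ for every nonzero proper subspace. Then there is a harmonic metric mutually bounded with $h_0$.*

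Part (a) is proved in [LM] for Higgs bundles with a nondegenerate symmetric pairing that are wild and regular semisimple at the punctures, as ours are. The hypothesis in (c) is analytic stability of degree zero.

### 4.2. Behaviour at infinity

Put $\zeta=\frac23z^{3/2}$, and give every framed Higgs bundle the metric of Theorem 4.1(a).

**Lemma 4.2.** *The Gram matrix $s$ of the frame $v$ satisfies $s-1,\ ds=O(e^{-\varepsilon|\zeta|})$ for some $\varepsilon>0$, locally uniformly on $\mathcal M$. In local families over $\mathcal M$ the metric varies continuously in $C^\infty_{\rm loc}$.*

*Proof.* In any holomorphic frame orthonormal for the form, the Gram matrix $s$ satisfies $s^T=s^{-1}$ and Hitchin's equation
$$4\partial_{\bar z}(s^{-1}\partial_zs)=[\phi,s^{-1}\phi^\dagger s].\tag{4.3}$$
Hence
$$\Delta\operatorname{tr}s=4|s^{-1/2}\partial_zs|^2+|[s,\phi]s^{-1/2}|^2+\operatorname{tr}(s[\phi,\phi^\dagger]).\tag{4.4}$$

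Near infinity use the frame $v$ and the coordinate $\zeta$. The Higgs field is then diagonal and tends to $\Lambda$. By Theorem 4.1(b) its spectral projections are bounded in the harmonic metric. Their norms are $|v_j|^2$, so $s^{\pm1}$ is bounded. This observation is taken from [LM].

The function $f=\operatorname{tr}s-N=\frac12\operatorname{tr}(s+s^{-1}-2)$ is therefore comparable both to $|s-1|^2$ and to $|s-s^T|^2$. The latter involves only the off-diagonal entries of $s$, so it is $O(|[s,\phi]|^2)$. Thus (4.4) gives $\Delta f\ge\varepsilon'f$ with $\varepsilon'>0$. The maximum principle on discs of radius $|\zeta|/2$ shows that $f$ decays exponentially.

Integrating (4.4) against a cutoff function, we see that $ds$ is exponentially small in $L^2$ on unit discs. The right side of (4.3) is $O(|s-1|)$, so the Cauchy–Pompeiu formula gives the pointwise estimate.

On a fixed large disc, (4.4) and the Cauchy–Schwarz inequality give $\Delta\log\operatorname{tr}s\ge-|[\phi,\phi^\dagger]|$. The bound on the boundary therefore gives a locally uniform bound for $s^{\pm1}$ inside. The preceding argument then bounds $ds$, and elliptic regularity bounds all higher derivatives. Any limit of the metrics is harmonic and compatible, so uniqueness implies continuity. ∎

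Let $g$ be the diagonal matrix with entries $g_j=\operatorname{Re}\int y_j\,dz$, normalized so that
$$g_j=\operatorname{Re}\big(\lambda_j\zeta+\alpha_jz+\beta_jz^{1/2}+\kappa_j\log z\big)+o(1).\tag{4.5}$$
Here $\alpha_{\bar j}=\alpha_j$, $\beta_{\bar j}=-\beta_j$ and $\kappa_{\bar j}=\kappa_j$. In particular the pair $(\alpha,\beta)$ is a point of $\mathbb C^N$. For $k\in\mathbb Z$ let $\Pi_k$ be the region $k\pi\le\arg\zeta\le(k+1)\pi$, with $|\zeta|$ large.

**Lemma 4.3.** *For each $k$ there is a unique real flat frame $f^{(k)}$ with $f^{(k)}e^{-g}=v(1+o(1))$ on $\Pi_k$. It varies continuously over $\mathcal M$. Moreover,*
$$f^{(k)}=f^{(k+1)}S_k,\qquad f^{(k+3)}=f^{(k)}\tau^{-1},\qquad\tau=e^{2\pi\operatorname{Im}\kappa}\gamma,\tag{4.6}$$
*where $S_k$ is upper unipotent for odd $k$ and lower unipotent for even $k$.*

*Proof.* We use Levinson's method. In the real frame $vs^{-1/2}$ we have $D=d-dg-B$, with $B=O(e^{-\varepsilon|\zeta|})$. Introduce coordinates $(x,t)$ by $(-1)^k\zeta=x+\mathbf i(t-\sqrt{1+x^2})$. The domain $t\ge R$ contains the far part of $\Pi_k$. On this domain,
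$$|\zeta|\ge\mathrm{const}\cdot(|x|+t),\qquad \partial_xg_i=(-1)^k\lambda_i+o(1),\qquad\partial_tg_i=o(1).$$

Fix $j$, put $G_i=g_i-g_j$, and write a flat section as $e^{g_j}\xi$. On a curve $t=\mathrm{const}$, the bounded solutions with $\xi_j(+\infty)=1$ are the bounded solutions of
$$\xi_i(x)=\delta_{ij}+\int_{x_i}^xe^{G_i(x)-G_i(x')}(B\xi)_i(x').$$
Here $x_j=+\infty$, and the other $x_i=\pm\infty$ are chosen so that the exponential is at most $1$. For large $R$ this equation is a contraction. It has a unique solution, and $\xi_i=\delta_{ij}+O(e^{-\varepsilon't})$.

Extend the solution from one curve to a flat section. In the $t$-direction, the coefficients of its equation tend to $0$ as $|x|\to\infty$. So on every other curve $\xi$ is again bounded with $\xi_j(+\infty)=1$, and it is the solution just found. This proves existence. Continuity follows from Lemma 4.2 and dominated convergence.

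Suppose that a constant matrix $S$ satisfies $e^gSe^{-g}\to1$ along the ray $\arg\zeta=k\pi$. Then $S$ is upper unipotent for even $k$ and lower unipotent for odd $k$. This gives both uniqueness and the form of $S_k$. The periodicity in (4.6) follows from uniqueness and from $g_j(e^{2\pi\mathbf i}z)=g_{\bar j}(z)-2\pi\operatorname{Im}\kappa_j$. ∎

## §5. From Higgs bundles to Schubert cells

In this section we complete the proof of Theorem 2.1.

### 5.1. Asymptotic data

Let $X\subset U^N$ be defined by $|\tau_{j\bar j}|=|\tau_{\bar jj}|$ for all $j$. Conjugation by positive diagonal matrices $d$ with $d_jd_{\bar j}=1$ acts simply transitively on the $m$ ratios of these numbers. So $X$ is a manifold of dimension $\binom N2-m$, and $U^N\cong X\times\mathbb R^m$, compatibly with $\gamma$.

Put $\mathfrak t=\{t\in\mathbb R^N:t_j=t_{\bar j}\}$. The group $T=\exp\mathfrak t$ acts on $X$ by conjugation and leaves $\tau$ unchanged.

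By (4.6), $S_2S_1S_0=\tau$. Hence $u=S_1=S_2^{-1}\tau S_0^{-1}$ lies in $X\cap U_\gamma$. Setting $\rho=\operatorname{Re}\kappa$, we obtain a continuous map
$$\mathcal M\to X\times\mathfrak t\times\mathbb C^N,\qquad(E,\phi,v)\mapsto(u,\rho,\alpha,\beta).\tag{5.1}$$

Conversely, take any such quadruple, with $u=l\tau l'$. It determines $\kappa$ by (4.6), and $g$ by (4.5) without the error term. It also determines bases of $\mathbb R^N$:
$$f^{(1)}=u,\quad f^{(2)}=1,\quad f^{(3)}=l,\quad f^{(k+3)}=f^{(k)}\tau^{-1}.$$
Call a metric *adapted* to the quadruple if the Gram matrix of $f^{(k)}e^{-g}$ and its inverse are bounded on each $\Pi_k$. By Lemma 4.3, the harmonic metric of a point of $\mathcal M$ is adapted to its image under (5.1).

Call $I\subset\{1,\dots,N\}$ *closed* if $\bar I=I$ and $u\,\mathbb C^I=\mathbb C^I$, and write $\rho(I)=\sum_{j\in I}\rho_j$. Call $(u,\rho)$ *polystable* if $\rho(I)\ge0$ for every closed $I$, with equality exactly when the complement of $I$ is also closed.

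For an adapted metric and a nonzero subspace $W$, put
$$\delta(W)=\lim_{R\to\infty}\frac1{\log R}\cdot\big(\text{mean of }\log|\omega|_h\text{ over }|z|=R\big).$$
If $\Theta(h)$ is integrable, Green's formula shows that the integral of (4.2) is $4\pi\delta(W)$.

**Lemma 5.1.** *If $I$ is closed, then $\mathbb C^I$ is spanned by the $f^{(k)}_j$ with $j\in I$, for every $k$, and $\delta(\mathbb C^I)=\rho(I)$. For every other subspace $W$ we have $\delta(W)=+\infty$.*

*Proof.* Let $I$ be closed. The conjugates of $u$ by $\exp(-r1_I)\in T$ converge as $r\to+\infty$. The limit has the same minors $D_i$ as $u$, so it lies in $U^N$. Hence the conjugates of $l$ converge too, which means that $l$ preserves $\mathbb C^I$. This proves the first claim. It follows that
$$\log|\omega|=\operatorname{Re}(\alpha(I)z)+\rho(I)\log|z|+O(1),$$
so $\delta(\mathbb C^I)=\rho(I)$.

For an arbitrary $W$, let $\mathcal I_k$ index its nonzero Plücker coordinates in the basis $f^{(k)}$. On $\Pi_k$,
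$$\log|\omega|=\max_{I\in\mathcal I_k}\big(\lambda(I)\operatorname{Re}\zeta\big)+o(|\zeta|).$$
The mean over a half-circle is $\pi^{-1}|\zeta|\,(\max\lambda(I)-\min\lambda(I))+o(|\zeta|)$. Since the $\lambda_j$ are distinct, basis exchange shows that the difference is positive unless $\mathcal I_k$ consists of a single set $I_k$.

So $\delta(W)=+\infty$ unless this happens for all $k$. In that case triangularity of $S_k$ forces $I_{k+1}=I_k$, while $I_3=\bar I_0$. Thus $W=\mathbb C^I$ with $I$ closed. ∎

**Lemma 5.2.** *The map (5.1) induces a bijection from $\mathcal M$ to the set of $T$-orbits of quadruples with $(u,\rho)$ polystable.*

*Proof.* *Polystability.* Let $h$ be harmonic and adapted, and let $I$ be closed. By (4.2), $\rho(I)\ge0$, with equality exactly when $\varpi$ is constant. In particular $\sum_j\rho_j=0$, so equality holds if the complement of $I$ is closed. Conversely, if $\varpi$ is constant, its kernel is a constant subspace with $\delta=0$. By Lemma 5.1 the complement of $I$ is then closed.

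*Injectivity.* Suppose two points of $\mathcal M$ have the same $\rho,\alpha,\beta$, and $u'=e^{-t}ue^t$ with $t\in\mathfrak t$. Identify their flat bundles by $f'^{(k)}=f^{(k)}e^t$. The metrics $h,h'$ are then mutually bounded.

A bounded subharmonic function on $\mathbb C$ is constant, so (4.1) gives $h^{-1}dh=h'^{-1}dh'$. Hence the holomorphic structures and the Higgs fields coincide, and $h^{-1}h'$ is constant and commutes with $h^{-1}dh$. Therefore $(h^{-1}h')^{-1/2}$ is an isomorphism of the two Higgs bundles with their forms.

This isomorphism multiplies $v_j$ by a positive number. By Lemma 4.3, $v_j'$ is a multiple of $v_j$ with factor tending to $e^{t_j}>0$. So it takes $v_j$ to $v_j'$, and not to $-v'_j$.

*Surjectivity.* Take a polystable quadruple. Call the minimal nonempty closed sets with closed complement *blocks*; they partition $\{1,\dots,N\}$.

The metric that makes $f^{(k)}e^{-g}$ orthonormal is harmonic with zero Chern curvature, and these metrics are periodic under $k\mapsto k+3$. In the sector $|\arg\zeta-(k+1)\pi|\le\pi/4$, the matrix $e^gS_ke^{-g}-1$ is exponentially small with all its derivatives. Glue the metrics by a partition of unity, and extend over a disc, keeping the blocks orthogonal. This gives a real adapted metric $h_0$ with the decay required in Theorem 4.1(c).

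By Lemma 5.1 and polystability, each block has $\delta=0$ and its nonzero proper subspaces have $\delta>0$. So each block carries a harmonic metric $h$ mutually bounded with $h_0$.

This metric is real. Indeed, $h^{-1}\bar h$ is constant, as above. Its eigenspaces have constant orthogonal projections, so they have $\delta=0$. Thus $h^{-1}\bar h$ is a positive scalar, and its determinant is $1$. Taking the sum over blocks, we obtain a real adapted harmonic metric $h$.

We next find the eigenvalues of its Higgs field. The function $\operatorname{tr}(h_0^{-1}h)$ is bounded, so (4.1) and Green's formula show that $h^{-1}dh-h_0^{-1}dh_0$ is square integrable. The operator $h_0^{-1}\partial_\zeta h_0$ is bounded near infinity, and its spectrum tends to that of $\Lambda$.

Let $\chi_j$ be the degree $j$ coefficient of the characteristic polynomial of $h^{-1}\partial_\zeta h$. The mean value inequality for the subharmonic function $|\chi_j|^{2/j}$ on unit $\zeta$-discs shows that $\chi_j$ is bounded. As a holomorphic function of $z^{1/2}$, it has a limit at $\infty$. Evaluate this limit along points where $h^{-1}dh-h_0^{-1}dh_0\to0$: it is the corresponding coefficient for $\Lambda$. Hence $h$, with a choice of signs of the $v_j$, defines a point of $\mathcal M$.

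Let $f'^{(k)}=f^{(k)}C_k$ and $g'$ be the frames and exponents of this point. Then $e^gC_ke^{-g'}$ and its inverse are bounded on $\Pi_k$. It follows that $C_k$ is diagonal and that $\rho,\alpha,\beta$ are the prescribed ones. Since $S_k$ and $S_k'$ are unipotent, $C_k=C$ does not depend on $k$. Choose the signs so that $C>0$. As $u$ and $u'=C^{-1}uC$ both lie in $X$, we get $C\in T$. ∎

### 5.2. The homeomorphism

We choose a representative in each orbit by a moment map, in the manner of Kempf and Ness. With $e_i$ the standard basis of $\mathbb R^N$, put
$$\mu(u)=\sum_{i<j}u_{ij}^2\,\varepsilon_{ij},\qquad\varepsilon_{ij}=e_i+e_{\bar i}-e_j-e_{\bar j}\in\mathfrak t.$$

**Lemma 5.3.** (i) *The pair $(u,\rho)$ is polystable if and only if $\rho\in\mu(T\cdot u)$.*

(ii) *If $u'\in T\cdot u$, then $|u_{ij}'^2-u_{ij}^2|\le\|\mu(u')-\mu(u)\|_1$ for all $i,j$.*

*Proof.* We have $\mu(e^tue^{-t})=\sum u_{ij}^2e^{\langle\varepsilon_{ij},t\rangle}\varepsilon_{ij}$. So $\mu(T\cdot u)$ is the relative interior of the cone spanned by the $\varepsilon_{ij}$ with $u_{ij}\ne0$ [F, §4.2]. The dual cone is $\{t\in\mathfrak t:t_i\ge t_j\text{ whenever }u_{ij}\neq0\}$. It is generated by the constant vectors and the indicators of closed sets. Such an indicator lies in its lineality space exactly when the complement is closed. This gives (i).

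For (ii) let $u'=e^tue^{-t}$. We may assume $t_i\ne t_j$. Put $I=\{k:t_k\ge\max(t_i,t_j)\}$. In the sum
$$(\mu(u')-\mu(u))(I)=\sum_{k<l}(u_{kl}'^2-u_{kl}^2)\,\varepsilon_{kl}(I)$$
all terms are nonnegative, and one of them is $2|u_{ij}'^2-u_{ij}^2|$. ∎

*Proof of Theorem 2.1.* For $x\in\mathcal M$ let $\hat u(x)$ be the unique point of $T\cdot u(x)$ with $\mu(\hat u(x))=\rho(x)$. By Lemmas 5.2 and 5.3, the map $x\mapsto(\hat u,\alpha,\beta)$ is a bijection $\mathcal M\to X\times\mathbb C^N$ that respects $\gamma$.

To see that it is continuous at $x_0$, choose $t$ with $\hat u(x_0)=e^tu(x_0)e^{-t}$. Apply Lemma 5.3(ii) to $\hat u(x)$ and $e^tu(x)e^{-t}$. Their entries have the same signs, and the difference of their images under $\mu$ tends to $0$ as $x\to x_0$.

By Lemma 3.1 both sides are manifolds of the same dimension, so invariance of domain makes the bijection a homeomorphism. The remaining assertions are Lemmas 3.2–3.4. ∎

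## §6. The stable cohomology

In this section $n\ge5$. The condition $n\ge2k+5$ is equivalent to $k\le m-3$.

### 6.1. Types of small codimension

Call an admissible type *short* if $\nu_k=0$ for all $k\ge4$, and *thin* if $\nu_0+\nu_1=1$.

**Lemma 6.1.** *If an admissible type is neither short nor thin, then $2c(\nu)\ge m-2$.*

*Proof.* Write $c=c'+c''$, where $c'=A_5+A_9+\cdots$. By Lemma 3.2(iii), $2c'$ is at least the number of pairs whose sum is odd and at least $5$.

For $k\ge4$ let $J_k=\{k'<k:k+k'\in\{6,10,14,\dots\}\}$. This set has $\lfloor k/2\rfloor-1$ elements, so (2.1) gives
$$c''=\sum_{k\ge4}\nu_k\sum_{k'\in J_k}(\nu_{k'}-1)+\sum_{k\ge3\text{ odd}}\binom{\nu_k}2.\tag{6.1}$$
All terms are nonnegative, by Lemma 3.2(i). The set $J_k$ contains $1$ or $-1$ if $k$ is odd, contains $2$ if $k\equiv0\bmod4$, and contains $0$ if $k\equiv2\bmod4$.

Put $e=\nu_5+\nu_7+\cdots$ and $e'=\nu_6+\nu_{10}+\cdots$. Then $q=\nu_1+\nu_3+e$ and $a=\nu_2+e'$.

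Suppose first that $e>0$. Then $c''\ge e(\nu_1-1)+\nu_3-1$.

- If $\nu_0=0$, then $q=m$ and $\nu_1\ge2$, so $m\ge4$. We get $c\ge e+\nu_1+\nu_3-3=m-3$, and hence $2c\ge m-2$.
- If $\nu_0>0$, there are at least $p+1$ nonnegative even degrees. Pair them with one of the odd degrees $\ge5$, and pair the other $e-1$ such degrees with a zero. This gives $2c'\ge p+e$, so $2c\ge p+e+\nu_1+\nu_3-2=m-2$.

Suppose now that $e=0$. Then $\nu_4>0$ and $c''\ge\nu_2-1+e'(\nu_0-1)$.

- If $q=0$, then $\nu_0\ge2$, and $2c\ge2a-2\ge m-2$.
- If $q>0$, pair one degree $4$ with the $q$ positive odd degrees. Pair each degree counted by $e'$ with a $1$ and with a $-1$. This gives $2c'\ge q+2e'$, so $2c\ge q+2a-2\ge m-2$. ∎

### 6.2. Short and thin types

**Lemma 6.2.** *For $k\le m-3$ the short types contribute to (2.2) a free group of rank $2\sigma_k$. For $k=m-2$ they contribute rank at least $2\sigma_k$, with strict inequality if $q=m$ and $m$ is even.*

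*Proof.* A short type is determined by $r=\nu_3$. Its filtration is determined by a maximal isotropic subspace of $\ker(\gamma+1)$ and by the $r$-plane $F_{-3}\subset\ker(\gamma-\mathbf i)$. The only condition is that $F_{-3}$ be isotropic for the nondegenerate symmetric form $(\cdot,\Lambda\cdot)$. Writing $OG(r,q)$ for the variety of isotropic $r$-planes in $\mathbb C^q$, we get
$$Z_{\gamma,\nu}=OG(a,2a)\times OG(r,q),\qquad c(\nu)=\tbinom r2+ra.$$
The first factor has free cohomology with Poincaré polynomial $\prod_{j=0}^{a-1}(1+t^{2j})$.

The second factor is a point for $r=0$ and is empty for $2r>q$. Otherwise its classifying map to $BU(r)$ has homotopy fibre $O(q)/O(q-2r)$, which is $(q-2r-1)$-connected. So $H^j(BU(r))\to H^j(OG(r,q))$ is bijective for $j<q-2r$ and injective for $j=q-2r$. For all $r\ge1$,
$$m-2-2c(\nu)\le q-2-r(r-1)\le q-2r.$$
Thus for $k\le m-3$ we may replace $OG(r,q)$ by $BU(r)$ and sum over all $r\geq 0$. For $k=m-2$ the same replacement gives a lower bound. By Euler's identity the result is
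$$\prod_{j=0}^{a-1}(1+t^{2j})\sum_{r\ge0}\frac{t^{r(r-1)+2ra}}{(1-t^2)\cdots(1-t^{2r})}=2\prod_{j\ge1}(1+t^{2j}).$$
If $q=m$ is even, the quadric $OG(1,m)$ has $c=0$ and an additional class in degree $m-2$. ∎

**Lemma 6.3.** *Thin types occur only if $\gamma^2=(-1)^n$, and they are not short. For such $\gamma$ and $k\le m-2$, they contribute to (2.2) a free group of rank $2^{n-m}\sigma_k$. The only thin type with $c=0$ is the principal type $(n,n-2,\dots,-n)$, whose variety consists of $2^{n-m}$ points.*

*Proof.* By Lemma 3.2(i), all degrees of a thin type have the parity of $n$. Put $b=n-m$, $L_0=F_{2b-n}$ and $L_1=F_{2b-n-2}$. These spaces have dimensions $b+1$ and $b$, the second is isotropic, and $\Lambda L_1\subset L_0$.

For $j\ge1$ put $L_{j+1}=L_j\cap\Lambda^{-1}L_j$. This is the kernel of $\Lambda:L_j\to L_{j-1}/L_j$. Since $L_1$ contains no nonzero $\Lambda$-stable subspace, the dimension drops by exactly one at each step until it reaches zero. Hence $L_b$ is a line $\langle x\rangle$, and
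$$F_{2d-n}\subset L_{b-d}=\langle x,\Lambda x,\dots,\Lambda^dx\rangle\qquad(d\le b).$$
Moreover $\gamma x=\mathbf i^{-n}x$, and self-duality of $F$ gives $(x,\Lambda^jx)=0$ for $0\le j<n$.

By Vandermonde, the last equations say that $x_j^2$ is proportional to $\prod_{i\ne j}(\lambda_j-\lambda_i)^{-1}$. They define $2^n$ lines. On each line $x_{\bar j}^2=(-1)^nx_j^2$, so the line belongs to exactly one $\gamma\in\Gamma$, and $\gamma^2=(-1)^n$. Changing signs of coordinates shows that each of these $2^m$ matrices receives $2^{n-m}$ lines.

Fix a line. Let $\mathcal R=\mathbb C[y,z]$, with $\deg y=1$ and $\deg z=2$. For $d\le b$ put
$$I_d=\{f\in\mathcal R_d:f(\Lambda,1)x\in F_{2d-n}\},$$
and put $I_d=\mathcal R_d$ for $d>b$. The conditions $F_k\subset F_{k+4}$ and $\Lambda F_k\subset F_{k+2}$ say that $I=\bigoplus I_d$ is an ideal. It contains $\mathcal R_{\ge b-2}$. In particular $F_{2b-n-4}\ne0$, so the type is not short.

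Conversely, every homogeneous ideal containing $\mathcal R_{\ge b-2}$ defines the lower half of a filtration, and duality defines the rest. The condition $\Lambda F_k\subset F_{k+2}$ is equivalent to the same condition at $-k-3$, so it holds for all $k$. Thus $Z_{\gamma,\nu}$ consists of $2^{n-m}$ copies of the variety $H_\eta$ of homogeneous ideals with Hilbert function $\eta_d=\dim\mathcal R_d/I_d$, where
$$\nu_{n-2d}=1+\eta_{d-2}-\eta_d\qquad(0\le d\le b).$$

We now compute $c(\nu)$. Put $\ell=\sum\eta_d$ and $B_s=\sum\eta_d\eta_{d+s}$. The principal type corresponds to $\eta=0$ and has $c=0$ by (6.1). The number $A_2+A_6+A_{10}+\cdots$ depends only on $\gamma$. When we pass from the principal type to $\nu$, the number $A_2=\sum_{k\ge0}\nu_k\nu_{k+2}$ increases by $\eta_0+B_1-B_3$, and the last sum in (2.1) decreases by $2\ell$. Hence
$$c(\nu)=\ell+c_\eta,\qquad c_\eta=\ell-\eta_0-B_1+B_3.$$

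The $H_\eta$ make up the fixed locus of the action of $\mathbb C^*$ with weights $(1,2)$ on the Hilbert scheme $\operatorname{Hilb}^\ell(\mathbb C^2)$. With $Q(t)=\sum\eta_dt^d$, the tangent space $\operatorname{Hom}(I,\mathcal R/I)$ has the character [N, §5.2]
$$Q(t)+t^{-3}Q(t^{-1})-(1-t^{-1})(1-t^{-2})Q(t)Q(t^{-1}).$$
The coefficients of the positive powers of $t$ add up to $c_\eta$. So $c_\eta\ge0$ is the codimension of the attracting set of $H_\eta$, and $c(\nu)=0$ forces $\ell=0$. Lemma 3.4 gives
$$\bigoplus_{\eta:\ \sum\eta_d=\ell}H^{k-2\ell-2c_\eta}(H_\eta)\cong H^{k-2\ell}(\operatorname{Hilb}^\ell(\mathbb C^2)).$$

Only the values with $2\ell\le m-2<b$ matter. A homogeneous ideal of colength $\ell$ contains $\mathcal R_{\ge2\ell-1}$, so for these values the condition $I\supset\mathcal R_{\ge b-2}$ is automatic. By Ellingsrud–Strømme [ES] (see also [N, Chapter 5]), the cohomology of the Hilbert schemes is free and
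$$\sum_\ell s^\ell P_t(\operatorname{Hilb}^\ell(\mathbb C^2))=\prod_{j\ge1}(1-s^jt^{2j-2})^{-1}.$$
Setting $s=t^2$ gives $\prod_{j\ge1}(1-t^{4j-2})^{-1}=\prod_{j\ge1}(1+t^{2j})$. ∎

### 6.3. Proofs of the results of §§1–2

*Proof of Theorem 2.2 and of part (iii) of the Main Theorem.* Theorem 2.2 follows from (2.2) and Lemmas 6.1–6.3. If $k\ge2$ is even and $n=2k+4$, then $k=m-2$. Lemmas 6.2 and 6.3 then give rank strictly greater than $3\cdot2^n\sigma_k$. For $k=0$ and $n=4$ the rank is $52\neq48$. ∎

*Verification of the tables.* The short and thin entries come from the proofs of Lemmas 6.2 and 6.3. Lemma 3.2(i) and the eigenvalues of $\gamma$ leave five other types: 531 and 421 for $n=6$, and 5311, 422 and 642 for $n=7$.

In each of them the lowest term of $F$ is a line $\langle x\rangle$ in an eigenspace of $\gamma$, subject to equations $(x,\Lambda^jx)=0$. For $n=6$ these define two conics in $\mathbb P^2$. For $n=7$ they define two, two and three diagonal quadrics in $\mathbb P^3$, respectively. The line determines $F$, except for type 422, where one also chooses one of the two isotropic planes in $\ker(\gamma+1)$ containing $\Lambda x$. ∎

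*Proof of Theorem 2.3.* For $n\le4$ the components are contractible [AS], so let $n\ge5$. Each component of $\mathcal M_\gamma$ contains a component of a stratum with $c=0$ as the complement of a proper analytic subset. The inclusion is surjective on fundamental groups. By Lemmas 6.1–6.3, this stratum component is homotopy equivalent to a homogeneous projective variety of a reductive group, which is simply connected. The assertion for $n=5$ can now be read from Table 1.

By Lemma 3.2(i), the principal type maximizes $\sum k_i^2$. Its stratum is therefore closed as well as open, and altogether it gives $2^n$ contractible components. Each $\mathcal M_\gamma$ has exactly two further components. We show that for $n\ge6$ both have $H^2\ne0$.

Let $a\ge1$. Changing the signs of $v_j$ and $v_{\bar j}$, for a pair with eigenvalues $\pm1$, is an automorphism of $\mathcal M_\gamma$. It interchanges the two components of $OG(a,2a)$, so it suffices to show that $H^2(\mathcal M_\gamma)\ne0$. For $a\ge2$ this comes from $OG(a,2a)$. For $a=1$ and $q\ge2$ it comes from the short type with $r=1$. In the remaining case $n=6$, and it comes from type 421.

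Let $a=0$. The two components contain the short strata with $r=0$ and $r=1$. The second has $H^2\ne0$, since its open stratum is homotopy equivalent to a quadric.

To tell the two components apart, trivialize the orthogonal bundle $E$ and consider the path $v(R)^{-1}v(Re^{2\pi\mathbf it})$, $0\le t\le1$, in $SO_N(\mathbb C)$. Its homotopy class is locally constant on $\mathcal M_\gamma$. For $E_\nu$ it is the class of $\exp(-\pi\mathbf itK/2)$, where $K$ is the grading operator. So the class is detected by the sum of the degrees on $\ker(\gamma-\mathbf i)$, taken modulo $8$.

For a short type this sum is $q-4r$. Hence the first component also contains the stratum with $r=2$ if $n\ge7$, and the stratum of type 531 if $n=6$. Both have $c=1$, and Lemma 3.4 gives $H^2\ne0$. ∎

## §7. Final remarks

**7.1.** The factor $3$ arises as $2+1$. The short types give two copies of the series of partitions into distinct parts. The thin types give, on average over $\gamma$, one copy of the series of partitions into odd parts. By Euler's theorem these series agree. In degree zero the thin types give the contractible components, and the count parallels Hitchin's three components for $PSL_N(\mathbb R)$ with $N$ odd [H].

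**7.2.** Formula (2.2) holds in all degrees, but outside the stable range it is a sum over varieties and not a closed formula for the Betti numbers. For odd $k$ we do not claim that the vanishing range $n\ge2k+5$ is optimal. The method uses the homogeneous form of the Higgs field at infinity, and we have not extended it to two open cells in an arbitrary relative position.

**Problem.** Find the Betti numbers of all the varieties $Z_{\gamma,\nu}$, and decide whether $H^*(U^{n+1})$ is always torsion-free.
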